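\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Mp}{\mathcal{M}_{+}}
\newcommand{\Mt}{\mathcal{M}_{\mathbb{T}}^{\times}}

\begin{document}

\title[Limit theorems for free multiplicative convolutions]
{An elementary proof of the limit theorems for free multiplicative
convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criteria of Bercovici and Wang for the weak
convergence of free multiplicative convolutions along the rows of an
arbitrary infinitesimal array. The results on the positive half-line and on
the unit circle, including convergence to Haar measure, follow from one
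estimate. The $S$-transform is used only at real points or as a formal power
series, and its multiplicativity is the only theorem of free probability on
which the argument depends.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ and $\nu$ be probability measures, both on $\R_{+}=(0,+\infty)$ or
both on the unit circle $\T$, and let $X$ and $Y$ be free random variables
with these distributions. The free multiplicative convolution
$\mu\boxtimes\nu$ is the law of $X^{1/2}YX^{1/2}$ in the first case, and of
$XY$ in the second. An array $\{\nu_{nk}:n\geq1,\ 1\leq k\leq k_{n}\}$ of
probability measures on either group is \emph{infinitesimal} when
\[
\lim_{n\to\infty}\max_{1\leq k\leq k_{n}}
\nu_{nk}(\{t:|t-1|\geq\varepsilon\})=0,\qquad\varepsilon>0.
\]
The limit problem asks, for such an array and for points $\alpha_{n}$ of the
group, when the measures
\begin{equation}\label{eq:row}
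\nu_{n}=\nu_{n1}\boxtimes\nu_{n2}\boxtimes\cdots\boxtimes\nu_{nk_{n}}
\boxtimes\delta_{\alpha_{n}}
\end{equation}
converge weakly to a given law.

Bercovici and Pata \cite{BP} solved the problem on $\R_{+}$ for identically
distributed rows. Belinschi and Bercovici \cite{BB} proved the analogue of
Hin\v{c}in's theorem, that every limit is $\boxtimes$-infinitely divisible.
Necessary and sufficient conditions for general arrays were found by
Bercovici and Wang \cite[Theorems 3.3, 4.3 and 4.4]{BW} and, by means of
subordination, by Chistyakov and G\"otze \cite{CG}.

The proof in \cite{BW} works with $S$-transforms on complex disks. It quotes
a continuity theorem and an asymptotic formula for these transforms, compares
the real and imaginary parts of the approximating functions by separate
computations on $\R_{+}$ and $\T$, and concludes with a lemma on complex
arrays and normal families. The Haar case also requires Hin\v{c}in's theorem
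and the classification of infinitely divisible laws with mean zero.
Anshelevich, Wang and Zhong \cite[Section 3]{AWZ} later gave a short analytic
derivation of the asymptotic formula on $\R_{+}$, while relying on \cite{BW}
for the comparison and for the lemma on arrays.

We prove the three theorems of \cite{BW}, with unchanged hypotheses and
conclusions, without quoting any of these auxiliary results. There are three
simplifications. First, we invert a monotone function on $\R_{+}$ and a
formal power series on $\T$, so questions of univalence, common domains and
normality do not arise. Second, one lemma serves both groups. Its proof
consists in integrating an algebraic identity and a pointwise inequality.
Third, that lemma holds whether or not the rows converge, and so it settles
the Haar case directly: each moment of $\nu_{n}$ is bounded by a polynomial
times a decaying exponential.

The plan of centering, linearizing and summing is that of \cite{BP,BW}, and
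the identities \eqref{eq:idR} and \eqref{eq:idT} come from \cite{BW}. The
centering inequality \eqref{eq:center} is a multiplicative form of a classical
estimate for sums of independent variables (see \cite{GK}). The $S$-transform
is studied as a function of a real variable by Haagerup and M\"oller
\cite{HM}, and the coefficients of its logarithm by Mastnak and Nica
\cite{MN}. On the circle, C\'ebron \cite{C} uses moments and power series for
identically distributed rows, and Kargin \cite{K} estimates moments by
Lagrange inversion to decide when the partial products of a sequence of free
unitaries approach Haar measure.

Section 2 contains the definitions and the basic estimate. The criterion on
$\R_{+}$ is deduced in Section 3, and the two criteria on $\T$ in Section 4.

\section{Preliminaries}

Write $m_{p}(\sigma)=\int t^{p}\,d\sigma(t)$ for the moments of a finite
measure $\sigma$ on $\T$. Let $\Mp$ be the set of Borel probability measures
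on $\R_{+}$, and $\Mt$ the set of those on $\T$ with $m_{1}\neq0$. For $\nu$
in either set, the transform $\Sigma_{\nu}$ is defined by
\begin{equation}\label{eq:def}
\psi_{\nu}(w\Sigma_{\nu}(w))=\frac{w}{1-w},\qquad\text{where}\quad
\psi_{\nu}(z)=\int\frac{tz}{1-tz}\,d\nu(t).
\end{equation}
If $\nu\in\Mp$, then $\psi_{\nu}$ is an increasing homeomorphism of
$(-\infty,0)$ onto $(-1,0)$, and \eqref{eq:def} defines a positive number
$\Sigma_{\nu}(w)$ for every $w<0$. If $\nu\in\Mt$, then
$\psi_{\nu}(z)=\sum_{p\geq1}m_{p}(\nu)z^{p}$, and \eqref{eq:def} defines a
formal power series $\Sigma_{\nu}(w)$ with constant term $1/m_{1}(\nu)$. In
terms of the $S$-transform, $\Sigma_{\nu}(w)=S_{\nu}(w/(1-w))$. Clearly
$\Sigma_{\delta_{a}}=1/a$. The theorem we take from \cite{V,BV93} is that
$\Mp$ and $\Mt$ are closed under $\boxtimes$ and that
\begin{equation}\label{eq:mult}
\Sigma_{\mu\boxtimes\nu}=\Sigma_{\mu}\Sigma_{\nu},
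\end{equation}
on $(-\infty,0)$ and as power series, respectively.

For $\nu\in\Mt$, define numbers $c_{p}(\nu)$ by
\[
\Sigma_{\nu}(w)=\frac{1}{m_{1}(\nu)}
\exp\Big(\sum_{p\geq1}c_{p}(\nu)w^{p}\Big).
\]
With $a_{r}=m_{r}/m_{1}^{r}$, equation \eqref{eq:def} reads
\[
\sum_{r\geq1}a_{r}w^{r}\exp\Big(r\sum_{j\geq1}c_{j}w^{j}\Big)
=\sum_{r\geq1}w^{r}.
\]
Since $a_{1}=1$, the coefficient of $w^{p+1}$ expresses $a_{p+1}+c_{p}$ as a
polynomial in $a_{2},\dots,a_{p}$ and $c_{1},\dots,c_{p-1}$. By induction
there are polynomials $P_{p}$ and $Q_{p}$, independent of $\nu$, such that
\begin{equation}\label{eq:poly}
m_{p+1}=m_{1}^{p+1}P_{p}(c_{1},\dots,c_{p}),\qquad
c_{p}=Q_{p}(a_{2},\dots,a_{p+1}),\qquad p\geq1.
\end{equation}

Of the continuity theorems in \cite{BV92,BV93} we need only the following
easy form.

\begin{prop}\label{prop:cont}
In $\Mp$, a sequence $\mu_{n}$ converges weakly to $\mu$ if and only if
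$\Sigma_{\mu_{n}}(w)\to\Sigma_{\mu}(w)$ for every $w<0$. In $\Mt$, it does so
if and only if $m_{1}(\mu_{n})\to m_{1}(\mu)$ and
$c_{p}(\mu_{n})\to c_{p}(\mu)$ for every $p\geq1$.
\end{prop}

\begin{proof}
Increasing homeomorphisms of $(-\infty,0)$ onto $(-1,0)$ converge pointwise
to another such homeomorphism exactly when their inverses converge pointwise
to its inverse. The first condition therefore says that
$\psi_{\mu_{n}}(-1/x)\to\psi_{\mu}(-1/x)$ for all $x>0$. Equivalently,
$\int r_{x}\,d\mu_{n}\to\int r_{x}\,d\mu$, where $r_{x}(t)=1/(t+x)$. Since
$r_{x}r_{y}=(r_{x}-r_{y})/(y-x)$ and $r_{x}^{2}=\lim_{y\to x}r_{x}r_{y}$, the
closed linear span of $1$ and the $r_{x}$ is an algebra. It equals
$C[0,+\infty]$ by the Stone--Weierstrass theorem, and the first assertion
follows. The second follows from \eqref{eq:poly}, because weak convergence on
$\T$ is convergence of moments.
\end{proof}

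We next name the limit laws. For $\gamma\in\R$ and a finite positive measure
$\sigma$ on $[0,+\infty]$, set
\[
v_{\gamma,\sigma}(w)=\gamma+\int_{[0,+\infty]}\frac{1+tw}{w-t}\,d\sigma(t),
\qquad w<0,
\]
where the integrand has its limiting value $-w$ at $t=+\infty$. This function
determines $\sigma$, and hence $\gamma$. Indeed,
\[
v_{\gamma,\sigma}^{(p+1)}(-1)=-(p+1)!\int\frac{1}{(1+t)^{p}}\,
\frac{1+t^{2}}{(1+t)^{2}}\,d\sigma(t),\qquad p\geq0,
\]
and the polynomials in $1/(1+t)$ are dense in $C[0,+\infty]$. For
$\gamma\in\R$ and a finite positive measure $\sigma$ on $\T$, set
\[
u_{\gamma,\sigma}(w)=-i\gamma+\int_{\T}\frac{1+tw}{1-tw}\,d\sigma(t)
=-i\gamma+\sigma(\T)+2\sum_{p\geq1}m_{p}(\sigma)w^{p}.
\]
As in \cite{BW}, $\nu_{\boxtimes}^{\gamma,\sigma}$ stands for the measure in
$\Mp$ with $\Sigma=\exp v_{\gamma,\sigma}$, or the measure in $\Mt$ with
$\Sigma=\exp u_{\gamma,\sigma}$. By \cite{BV92,BV93}, these formulas
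parametrize the $\boxtimes$-infinitely divisible members of $\Mp$ and $\Mt$.
The proofs of our theorems use only the formulas themselves.

We come to the basic estimate. Let $G$ be $\R_{+}$ or $\T$, let
$\{\nu_{nk}\}$ be an infinitesimal array in $\Mp$ or $\Mt$ accordingly, and
let $\alpha_{n}\in G$. Fix $\tau>0$, with $\tau<\pi$ if $G=\T$. Using the
principal logarithm, put $\ell(t)=\log t$ if $|\log t|<\tau$, and $\ell(t)=0$
otherwise. (Nothing below changes if the endpoints $|\log t|=\tau$ are
included.) Define
\begin{equation}\label{eq:b}
b_{nk}=\exp\Big(\int\ell\,d\nu_{nk}\Big),\qquad
d\nu_{nk}^{\circ}(t)=d\nu_{nk}(b_{nk}t).
\end{equation}
Thus $\nu_{nk}^{\circ}$ is the image of $\nu_{nk}$ under $t\mapsto t/b_{nk}$,
and $\Sigma_{\nu_{nk}^{\circ}}=b_{nk}\Sigma_{\nu_{nk}}$. We measure the size
of the $n$th row by
\[
M_{n}=\sum_{k=1}^{k_{n}}\int q\,d\nu_{nk}^{\circ},\qquad\text{where}\quad
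q(t)=\frac{|t-1|^{2}}{|t|^{2}+1}.
\]
Finally, let
\[
f(t)=\frac{(1-w)(1-t)}{1-wt}
=\frac{(1-w)^{2}}{w}\left[\frac{w}{1-w}-\frac{wt}{1-wt}\right].
\]
The second expression turns the definition \eqref{eq:def} into
\begin{equation}\label{eq:zero}
\int f(st)\,d\nu(t)=0,\qquad s=\Sigma_{\nu}(w).
\end{equation}

One convention lets us treat the two groups together. If $G=\R_{+}$, fix a
number $w<0$ and let $\|\cdot\|$ be the absolute value. If $G=\T$, fix
$N\geq1$, compute with power series modulo $w^{N+1}$, and let $\|\cdot\|$ be
the sum of the absolute values of the $N+1$ coefficients. In both cases
$\|xy\|\leq\|x\|\,\|y\|$, so the usual series define $\exp x$, and also $1/x$
and $\log x$ when $\|x-1\|<1$. The symbol $o(M_{n})$ denotes a term whose
norm is at most $\varepsilon_{n}M_{n}$ for large $n$, where
$\varepsilon_{n}\to0$ may depend on the fixed $w$ or $N$. We do not assume
that $M_{n}$ is bounded.

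\begin{lem}\label{lem:main}
The measures \eqref{eq:row} satisfy
\[
\Sigma_{\nu_{n}}(w)=\exp\left(-\log\alpha_{n}+\sum_{k=1}^{k_{n}}
\left[\int f\,d\nu_{nk}^{\circ}-\log b_{nk}\right]+o(M_{n})\right).
\]
\end{lem}

\begin{proof}
The limits below hold along every choice of $k=k(n)$, and hence uniformly in
$k$. Infinitesimality gives $b_{nk}\to1$ and $\nu_{nk}^{\circ}\to\delta_{1}$
weakly. By Proposition \ref{prop:cont}, $s=\Sigma_{\nu_{nk}^{\circ}}(w)$ tends
to $1$. Consider the identity
\[
f(t)-f(st)=(s-1)J(s,t),\qquad
J(s,t)=\frac{(1-w)^{2}\,t}{(1-wt)(1-wst)}.
\]
The function $J$ is continuous, $J(1,1)=1$, and $J$ is bounded for $t\in G$
and $\|s-1\|\leq1/2$. Indeed, $0<J\leq(1-w)^{2}/|w|$ on $\R_{+}$, while on
$\T$ it is a polynomial in $s$ and $t$. Hence
$\int J(s,t)\,d\nu_{nk}^{\circ}(t)\to1$. When the identity is integrated, the
term $f(st)$ disappears by \eqref{eq:zero}. Since $\log s=(1+o(1))(s-1)$, we
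obtain
\begin{equation}\label{eq:linear}
\log\Sigma_{\nu_{nk}^{\circ}}(w)=(1+o(1))\int f\,d\nu_{nk}^{\circ}.
\end{equation}

Now let $L(t)=\ell(b_{nk}t)-\log b_{nk}$, so that
$\int L\,d\nu_{nk}^{\circ}=0$ by \eqref{eq:b}. As soon as
$|\log b_{nk}|<\tau/2$, we have
\[
\|f(t)+L(t)\|\leq Cq(t),\qquad t\in G,
\]
with $C$ independent of $n$ and $k$. For $|\log t|\leq\tau/2$ this holds
because $L(t)=\log t$ there, and the smooth function $f(t)+\log t$ vanishes at
$t=1$ together with its derivative. For $|\log t|>\tau/2$ it holds because $f$
is bounded, $|L|\leq2\tau$, and $q$ is bounded away from zero. Integration
gives
\begin{equation}\label{eq:center}
\Big\|\int f\,d\nu_{nk}^{\circ}\Big\|\leq C\int q\,d\nu_{nk}^{\circ}.
\end{equation}
The errors in \eqref{eq:linear} therefore add up to $o(M_{n})$. This proves
the lemma, since
$\Sigma_{\nu_{n}}=\alpha_{n}^{-1}\prod_{k}b_{nk}^{-1}\Sigma_{\nu_{nk}^{\circ}}$
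by \eqref{eq:mult}.
\end{proof}

\section{Free Multiplicative Convolution on $\R_{+}$}

Let $\{\nu_{nk}\}\subset\Mp$ be an infinitesimal array, let $\alpha_{n}>0$ and
$\tau>0$, and define $b_{nk}$ and $\nu_{nk}^{\circ}$ by \eqref{eq:b}. Writing
$d\nu_{nk}^{\circ}(1/t)$ for the image of $\nu_{nk}^{\circ}$ under inversion,
set
\begin{align*}
d\sigma_{n}(t)&=\sum_{k=1}^{k_{n}}\frac{(t-1)^{2}}{t^{2}+1}\,
d\nu_{nk}^{\circ}(1/t),\\
\gamma_{n}&=-\log\alpha_{n}+\sum_{k=1}^{k_{n}}\left[\int_{0}^{\infty}
\frac{t^{2}-1}{t^{2}+1}\,d\nu_{nk}^{\circ}(1/t)-\log b_{nk}\right].
\end{align*}
The total mass of $\sigma_{n}$ is $M_{n}$, because $q(1/t)=q(t)$. In view of
\begin{equation}\label{eq:idR}
f(1/t)=\frac{t^{2}-1}{t^{2}+1}+\frac{1+tw}{w-t}\,\frac{(t-1)^{2}}{t^{2}+1},
\end{equation}
Lemma \ref{lem:main} states that, for each $w<0$,
\begin{equation}\label{eq:R}
\log\Sigma_{\nu_{n}}(w)=v_{\gamma_{n},\sigma_{n}}(w)+o(M_{n}).
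\end{equation}

\begin{thm}[{\cite[Theorem 3.3]{BW}}]\label{thm:R}
For $\gamma\in\R$ and a finite positive measure $\sigma$ on $[0,+\infty]$,
the following are equivalent:
\begin{enumerate}
\item $\nu_{n1}\boxtimes\cdots\boxtimes\nu_{nk_{n}}\boxtimes
\delta_{\alpha_{n}}\to\nu_{\boxtimes}^{\gamma,\sigma}$ weakly.
\item $\sigma_{n}\to\sigma$ weakly on $[0,+\infty]$, and
$\gamma_{n}\to\gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:cont}, (1) means that
$\log\Sigma_{\nu_{n}}\to v_{\gamma,\sigma}$ pointwise on $(-\infty,0)$.

Suppose that (2) holds. Then $M_{n}$ is bounded, and
$v_{\gamma_{n},\sigma_{n}}(w)\to v_{\gamma,\sigma}(w)$ because
$(1+tw)/(w-t)$ is continuous in $t\in[0,+\infty]$. Thus \eqref{eq:R} gives
(1).

Suppose that (1) holds. By \eqref{eq:R},
\[
\log\frac{\Sigma_{\nu_{n}}(-2)}{\Sigma_{\nu_{n}}(-1)}
=\int\frac{1+t^{2}}{(t+1)(t+2)}\,d\sigma_{n}(t)+o(M_{n})
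\geq\frac{M_{n}}{4}+o(M_{n}).
\]
The left side converges, so $M_{n}$ is bounded. Now \eqref{eq:R} shows that
$v_{\gamma_{n},\sigma_{n}}\to v_{\gamma,\sigma}$ pointwise. The sequence
$\gamma_{n}$ is bounded as well, since
$|v_{\gamma_{n},\sigma_{n}}(-1)-\gamma_{n}|\leq M_{n}$. As $[0,+\infty]$ is
compact, every subsequence of $(\gamma_{n},\sigma_{n})$ has a cluster point
$(\gamma',\sigma')$. Any such point satisfies
$v_{\gamma',\sigma'}=v_{\gamma,\sigma}$, and so equals $(\gamma,\sigma)$.
This proves (2).
\end{proof}

\section{Free Multiplicative Convolution on $\T$}

Let $\{\nu_{nk}\}\subset\Mt$ be an infinitesimal array, let $\alpha_{n}\in\T$
and $\tau\in(0,\pi)$, and define $b_{nk}$ and $\nu_{nk}^{\circ}$ by
\eqref{eq:b}. This time set
\begin{align*}
d\sigma_{n}(t)&=\sum_{k=1}^{k_{n}}(1-\Re t)\,d\nu_{nk}^{\circ}(t),\\
\gamma_{n}&=\arg\alpha_{n}+\sum_{k=1}^{k_{n}}
\left[\int_{\T}\Im t\,d\nu_{nk}^{\circ}(t)+\arg b_{nk}\right].
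\end{align*}
Again $\sigma_{n}$ has total mass $M_{n}$, because $q(t)=1-\Re t$ on $\T$. In
view of
\begin{equation}\label{eq:idT}
f(t)=-i\Im t+\frac{1+tw}{1-tw}\,(1-\Re t),\qquad t\in\T,
\end{equation}
Lemma \ref{lem:main} states that
$\Sigma_{\nu_{n}}=\exp(u_{\gamma_{n},\sigma_{n}}+o(M_{n}))$ modulo $w^{N+1}$.
Since $N$ is arbitrary, we have for each fixed $p\geq1$
\begin{equation}\label{eq:T}
m_{1}(\nu_{n})=e^{i\gamma_{n}-M_{n}+o(M_{n})},\qquad
c_{p}(\nu_{n})=2m_{p}(\sigma_{n})+o(M_{n}).
\end{equation}

\begin{thm}[{\cite[Theorem 4.3]{BW}}]\label{thm:T}
For $\gamma\in\R$ and a finite positive measure $\sigma$ on $\T$, the
following are equivalent:
\begin{enumerate}
\item $\nu_{n1}\boxtimes\cdots\boxtimes\nu_{nk_{n}}\boxtimes
\delta_{\alpha_{n}}\to\nu_{\boxtimes}^{\gamma,\sigma}$ weakly.
\item $\sigma_{n}\to\sigma$ weakly on $\T$, and
$e^{i\gamma_{n}}\to e^{i\gamma}$.
\end{enumerate}
\end{thm}

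\begin{proof}
The measure $\nu_{\boxtimes}^{\gamma,\sigma}$ has
$m_{1}=e^{i\gamma-\sigma(\T)}\neq0$ and $c_{p}=2m_{p}(\sigma)$. Each of the
two assertions forces $M_{n}$ to be bounded. This is clear for (2), and for
(1) it follows from the first formula in \eqref{eq:T}. We may therefore assume
that the errors in \eqref{eq:T} tend to zero. By Proposition \ref{prop:cont},
(1) is then equivalent to
\[
e^{i\gamma_{n}-\sigma_{n}(\T)}\to e^{i\gamma-\sigma(\T)}
\quad\text{and}\quad m_{p}(\sigma_{n})\to m_{p}(\sigma),\quad p\geq1.
\]
The first of these limits says that $e^{i\gamma_{n}}\to e^{i\gamma}$ and
$m_{0}(\sigma_{n})\to m_{0}(\sigma)$. Together they are (2), since finite
positive measures on $\T$ converge weakly exactly when their moments of all
orders $p\geq0$ converge.
\end{proof}

The same formulas \eqref{eq:T} decide convergence to the Haar measure $m$,
which is the probability measure on $\T$ whose moments of positive order all
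vanish.

\begin{thm}[{\cite[Theorem 4.4]{BW}}]\label{thm:H}
The following are equivalent:
\begin{enumerate}
\item $\nu_{n1}\boxtimes\cdots\boxtimes\nu_{nk_{n}}\boxtimes
\delta_{\alpha_{n}}\to m$ weakly.
\item $M_{n}=\sum_{k=1}^{k_{n}}\int_{\T}(1-\Re t)\,d\nu_{nk}^{\circ}(t)
\to+\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:T}, $m_{1}(\nu_{n})\to0$ if and only if $M_{n}\to+\infty$. In
particular, (1) implies (2). Assume (2) and fix $p\geq1$. For large $n$,
\eqref{eq:T} gives $|m_{1}(\nu_{n})|\leq e^{-M_{n}/2}$ and
$|c_{j}(\nu_{n})|\leq3M_{n}$ for $1\leq j\leq p$. Hence, by \eqref{eq:poly},
there is a constant $C_{p}$ such that
\[
|m_{p+1}(\nu_{n})|\leq C_{p}(1+M_{n})^{\deg P_{p}}\,e^{-(p+1)M_{n}/2}.
\]
The right side tends to zero, and (1) follows.
\end{proof}

\end{document}
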